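\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,bbm,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hdom}{hdom}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\oph}{H}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\newcommand{\ra}{\mathbbm a}
\newcommand{\pp}{\mathbbm p}
\newcommand{\qq}{\mathbbm q}
\newcommand{\rr}{\mathbbm r}
\newcommand{\rs}{\mathbbm s}
\newcommand{\ru}{\mathbbm u}
\newcommand{\rv}{\mathbbm v}
\newcommand{\rw}{\mathbbm w}

\newcommand*{\mat}[1]{\opm_{#1}(\C)}
\newcommand*{\her}[1]{\oph_{#1}(\C)}
\newcommand{\rx}{\C(\!\langle x\rangle\!)}
\newcommand{\rex}{\mathfrak{R}_{\C}(x)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
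\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Hilbert's 17th problem by deformation]{A short solution of
Hilbert's 17th problem in free skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
This paper gives a short and elementary proof of Vol\v{c}i\v{c}'s rational
convex Positivstellensatz, and hence of the fact that positive noncommutative
rational functions are sums of hermitian squares. Earlier proofs bring the
matrices produced by a truncated GNS construction into the domain of the
function by means of a completion theorem for linear pencils. Here this is
achieved by adding a generic small multiple of a vector state to the
separating functional. No linear representations, pencil completions or
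infinite matrices are needed. The argument also halves the complexity bound,
and shows that a positive expression with $\nu$ occurrences of variables is a
sum of $\nu+1$ hermitian squares.
\end{abstract}

\maketitle

\section{Introduction}

Artin's solution of Hilbert's 17th problem says that a nonnegative real
rational function is a sum of squares of rational functions \cite{BCR}. For
polynomials in noncommuting variables, tested on hermitian matrices of all
sizes, the corresponding theorem is due to Helton \cite{Hel} and McCullough
\cite{McC}. Helton, Klep and McCullough \cite{HKM} extended it to positivity
on a free spectrahedron, that is, on the set $\cD(L)$ of hermitian matrix
tuples where a monic hermitian pencil $L=I+H_1x_1+\dots+H_dx_d$ is positive
semidefinite.

Noncommutative rational functions, which form the free skew field $\rx$, are
harder to treat because they are not defined everywhere. Functions without
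singularities on the set in question were handled by Klep, Pascoe and
Vol\v{c}i\v{c} \cite{KPV} and by Pascoe \cite{Pas}. The general case is the
main theorem of Vol\v{c}i\v{c}'s paper \cite{Vol}, and is the first assertion
below. Our aim is to give it a simpler proof.

\begin{thmA}\label{ta}
Let $L$ be a monic hermitian pencil of size $e$. A function $\rr\in\rx$ is
positive semidefinite on $\cD(L)\cap\dom\rr$ if and only if
\begin{equation}\label{e:cert}
\rr=\sum_{i=1}^{m}\rs_i^*\rs_i+\sum_{k=1}^{em}\rv_k^*L\rv_k
\end{equation}
for some $m\in\N$, $\rs_i\in\rx$ and $\rv_k\in\rx^e$.

In that case, if $\rr$ is given by an expression with $\nu$ occurrences of
variables, one can take $m=\nu+1$, with all $\rs_i$ and $\rv_k$ defined on the
whole of $\dom\rr$.
\end{thmA}

The usual approach to such statements \cite{McC,MP,HKM,KPV} is to separate
$\rr$ from the cone of certificates by a functional $\lambda$, and to turn
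$\lambda$ into a tuple of hermitian matrices by a truncated
Gelfand--Naimark--Segal (GNS) construction. The difficulty is that $\rr$ may
be undefined at this tuple. In \cite{Vol} the tuple is therefore enlarged,
using an extension theorem for invertible evaluations of linear pencils.
Jindal, Klep and Vol\v{c}i\v{c} \cite[Subsection 1.3]{JKV} recently showed
that the extension theorem needs stronger hypotheses for reducible pencils.
They repaired the argument, and generalized the Positivstellensatz to operator
coefficients, which are not considered here. The repaired proof passes through
linear representations, the irreducible components of full pencils, an
ampliation lemma, one-sided and two-sided completions, and multiplication
operators on an infinite-dimensional inner product space.

The proof below uses none of these. We first pick a tuple $Y$ in the domain,
together with a vector state $\mu$, and then fit the truncation to $Y$, so
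that the GNS construction applied to $\mu$ returns $Y$ itself. Up to
similarity, the tuple attached to $\lambda+t\mu$ is a rational function of $t$
whose value at $t=\infty$ is $Y$. Since the domain is Zariski open, this tuple
lies in the domain for all but finitely many $t$. For small $t>0$ the
functional $\lambda+t\mu$ is still negative at $\rr$, and we are done. Adding
a small positive functional to $\lambda$ is a familiar way of making it
strictly positive, see \cite{HKM}. The new point is that, for a fitted
truncation, the same perturbation also avoids the singularities. Apart from
the definition of $\rx$, only linear algebra and finite-dimensional convexity
are used.

Sections \ref{s2} and \ref{s3} each supply one short lemma, and the
Positivstellensatz is proved in Theorem \ref{t:main}. Corollary \ref{c:tau}
recovers the quantitative statement \cite[Theorem 5.2]{Vol}, with the
complexity bound $\tau(r)$ in place of $2\tau(r)+1$. Finally, Section \ref{s5}
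shows that the terms of the certificate can be chosen without new
singularities. This completes Theorem \ref{ta} and gives the solution of
Hilbert's 17th problem in the form of \cite[Corollary 5.4]{Vol}.

\section{Preliminaries}\label{s2}

This section fixes the notation, which mostly follows \cite{Vol}, and provides
the tuple $Y$. We write $\mat{n}$ and $\her{n}$ for the complex and the
hermitian $n\times n$ matrices.

\subsection{Rational expressions and functions}

A {\bf formal rational expression} $r$ is built from complex scalars and
variables $x_1,\dots,x_d$ by sums, products and inverses. The expressions met
along the way, including $r$, are its {\bf subexpressions}. Let $\dom_n r$
consist of those $X\in\mat{n}^d$ at which every inverse in $r$ exists, and put
$\hdom_n r=\dom_n r\cap\her{n}^d$. The unions over $n$ are $\dom r$ and
$\hdom r$. Induction on $r$ gives the following standard facts.
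\begin{enumerate}[(D1)]
\item The set $\dom_n r$ is Zariski open and invariant under simultaneous
similarity, and $r$ is a regular map on it.
\item A block upper triangular tuple with diagonal blocks $X$ and $Y$ lies in
$\dom r$ if and only if $X$ and $Y$ do. The value of $r$ is then block upper
triangular with diagonal blocks $r(X)$ and $r(Y)$. Also,
$r(X\oplus Y)=r(X)\oplus r(Y)$.
\end{enumerate}
Let $\rex$ be the set of expressions with nonempty domain. By (D1) and (D2),
finitely many of them are always defined at a common tuple. Identifying
expressions that agree wherever both are defined yields the {\bf free skew
field} $\rx$, see \cite{KVV,Coh}. The function represented by $r$ is denoted
$\rr$, and similarly for other letters. The sets $\dom\rr$ and $\hdom\rr$ are
the unions of $\dom r$ and $\hdom r$ over all representatives $r$ of $\rr$.
The involution $*$ on $\rex$ and $\rx$ fixes the variables, conjugates scalars
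and reverses products.

For $r\in\rex$ let $\cA_r\subset\rx$ be the unital $*$-algebra generated by
$x_1,\dots,x_d$ and the subexpressions of $r$. Evaluation at a tuple in
$\dom r\cap\dom r^*$ is a homomorphism on $\cA_r$. Evaluation at a tuple in
$\hdom r=\hdom r^*$ is a $*$-homomorphism.

\subsection{A base point}

Throughout, $L=I+\sum_jH_jx_j$ with $H_j\in\her{e}$. We set
$L(X)=I\otimes I+\sum_jH_j\otimes X_j$, and the {\bf free spectrahedron}
$\cD(L)$ is the set of hermitian tuples $X$ of all sizes with $L(X)\succeq0$.
A polynomial on $\mat{n}^d$ that vanishes on a nonempty Euclidean open subset
of $\her{n}^d$ is zero. Hence:
\begin{enumerate}[(D1)]
\setcounter{enumi}{2}
\item Every nonempty Zariski open subset of $\mat{n}^d$ meets $\her{n}^d$ in a
Euclidean dense set.
\end{enumerate}

The next lemma is a variant of a well-known observation, cf.\ the proofs of
\cite[Lemma 4.1 and Proposition 5.1]{Vol}.

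\begin{lem}\label{l:base}
Let $r\in\rex$ and let $W\subset\cA_r$ be a finite-dimensional subspace. There
are $n\in\N$, $Y\in\hdom_n r$ and $\xi\in\C^n$ such that $L(Y)\succ0$ and the
map
$$\cA_r\to\C^n,\qquad \ra\mapsto\ra(Y)\xi$$
is surjective, and is injective on $W$.
\end{lem}

\begin{proof}
We may assume $W\ne0$. Let $s$ represent a nonzero element of $W$, so that $s$
takes a nonzero value somewhere. By (D2) there is a size $k$ for which the
Zariski open sets $\dom_k r$ and $\{X\in\dom_k s\colon s(X)\neq0\}$ are both
nonempty. By (D3) their intersection contains a hermitian tuple $Y$ so close
to $0$ that $L(Y)\succ0$. Choose $\xi$ with $s(Y)\xi\neq0$.

When such pairs $(Y,\xi)$ are combined by direct sums, the kernels of the maps
$\ra\mapsto\ra(Y)\xi$ intersect. A direct sum of at most $\dim W$ pairs
therefore gives injectivity on $W$. The image $\{\ra(Y)\xi\colon\ra\in\cA_r\}$
contains $\xi$ and is invariant under the hermitian matrices $Y_j$, so it
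reduces them. By (D2) we can replace $Y$ by its restriction to this image.
\end{proof}

\section{A subspace attached to a rational expression}\label{s3}

In this section we find a small space of functions on which a matrix tuple has
to imitate multiplication by the variables in order to reproduce $r$.

Let $r\in\rex$ and $X\in\hdom_n r$. A linear map $\pi\colon\cA_r\to\C^n$ is
{\bf $X$-compatible} on a subspace $W\subset\cA_r$ if
$$\pi(x_j\rw)=X_j\pi(\rw)\qquad\text{for all }\rw\in W,\ 1\le j\le d.$$
A finite-dimensional subspace $W\subset\cA_r$ {\bf determines} $r$ if
$$\pi(\rr)=r(X)\pi(1)$$
for every $X\in\hdom r$ and every $\pi$ that is $X$-compatible on $W$. This
property passes to larger finite-dimensional subspaces of $\cA_r$.

Define subspaces $W_r\subset\cA_r$ recursively by $W_\alpha=0$ for
$\alpha\in\C$, and
\begin{equation}\label{e:W}
W_{x_j}=\C,\qquad W_{p+q}=W_p+W_q,\qquad W_{pq}=W_p\,\qq+W_q,\qquad
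W_{q^{-1}}=W_q\,\qq^{-1}.
\end{equation}
Clearly $\dim W_r\le\nu(r)$, where $\nu(r)$ is the number of occurrences of
variables in $r$. The elements of $W_r$ are polynomials in subexpressions of
$r$, so they are defined on $\dom r$. A similar recursion appears in the proof
of \cite[Theorem 3.1]{Pas}, and the following lemma plays the role of
\cite[Proposition 4.3]{Vol}.

\begin{lem}\label{l:det}
The space $W_r$ determines $r$.
\end{lem}

\begin{proof}
Let $X\in\hdom r$ and let $\pi$ be $X$-compatible on $W_r$. We use induction
on $r$. Scalars, variables and sums are immediate. If $r=pq$, then $\pi$ is
$X$-compatible on $W_q$ and $\ra\mapsto\pi(\ra\qq)$ is $X$-compatible on
$W_p$, so
$$\pi(\pp\qq)=p(X)\pi(\qq)=p(X)q(X)\pi(1).$$
If $r=q^{-1}$, then $\ra\mapsto\pi(\ra\qq^{-1})$ is $X$-compatible on $W_q$,
so $\pi(1)=q(X)\pi(\qq^{-1})$. The matrix $q(X)$ is invertible because
$X\in\dom r$, and thus $\pi(\qq^{-1})=q(X)^{-1}\pi(1)$.
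\end{proof}

\section{Positivity on a free spectrahedron}\label{s4}

This section contains the proof of the Positivstellensatz and the bounds that
come with it.

\subsection{The Positivstellensatz}

For a subspace $W\subset\rx$ consider the convex cone of finite sums
$$Q(W)=\Big\{\sum_i\rs_i^*\rs_i+\sum_k\rv_k^*L\rv_k\colon
\rs_i\in W,\ \rv_k\in W^e\Big\}.$$
Functionals are applied to vectors and matrices entrywise.

\begin{thm}\label{t:main}
Let $r\in\rex$, and suppose that $W$ determines $r$ and contains $1$; for
instance, $W=\C+W_r$. Then $r\succeq0$ on $\hdom r\cap\cD(L)$ if and only if
$\rr\in Q(W)$.
\end{thm}

\begin{proof}
Every element of $Q(\cA_r)$ is positive semidefinite on $\hdom r\cap\cD(L)$,
since the evaluations are $*$-homomorphisms. Conversely, let $\rr\notin Q(W)$.
We look for $X\in\hdom r$ with $L(X)\succ0$ and $r(X)\not\succeq0$. If
$\rr\neq\rr^*$, then Lemma \ref{l:base} for the span of $\rr-\rr^*$ provides
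one. So let $\rr=\rr^*$.

Take $n,Y,\xi$ as in Lemma \ref{l:base} for $W$, and let
$\mu(\ra)=\xi^*\ra(Y)\xi$ for $\ra\in\cA_r$. After a unitary change of
coordinates, the image of $W$ in $\C^n$ is spanned by the first $m=\dim W$
standard basis vectors. Choose a row $\ru=(\ru_1,\dots,\ru_n)$ over $\cA_r$
such that $\ru_k(Y)\xi$ is the $k$th standard basis vector and
$\ru_1,\dots,\ru_m\in W$. With $P=0_m\oplus I_{n-m}$ we then have
\begin{equation}\label{e:fit}
\mu(\ru^*\ru)=I,\qquad \mu(\ru^*x_j\ru)=Y_j,\qquad
W=\{\ru\gamma\colon\gamma\in\ker P\}.
\end{equation}

\smallskip\noindent
\emph{Step 1: separation.}
Let $S$ be the set of all $\rs^*\rs+\rv^*L\rv$, where $(\rs,\rv)$ runs over
the unit sphere of some norm on $W\oplus W^e$. It is a compact subset of a
finite-dimensional real space of hermitian elements of $\cA_r$, and $\mu>0$ on
$S$ by the choice of $Y$ and $\xi$. Its convex hull is thus compact and misses
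$0$, so the cone $Q(W)$ generated by this hull is closed. Hence some real
functional on $\spa_\R(S\cup\{\rr\})$ is nonnegative on $S$ and negative at
$\rr$. Extend it arbitrarily to the real space of all hermitian elements of
$\cA_r$, then $\C$-linearly to $\cA_r$, and add a small positive multiple of
$\mu$. The result is a functional $\lambda\colon\cA_r\to\C$ with
$$\lambda(\ra^*)=\overline{\lambda(\ra)},\qquad \lambda>0\ \text{ on }S,\qquad
\lambda(\rr)<0.$$

\smallskip\noindent
\emph{Step 2: a curve in $\cD(L)$.}
For $c\ge0$ consider the hermitian $n\times n$ matrices
$$B_0=\lambda(\ru^*\ru)+cP,\qquad B_j=\lambda(\ru^*x_j\ru)\quad(1\le j\le d),$$
and put $B=I\otimes B_0+\sum_jH_j\otimes B_j$. In the coordinates
\eqref{e:fit}, the compression of $B_0$ to $\ker P$ represents the form
$\lambda(\rs^*\rs)$ on $W$, and the compression of $B$ to $\ker(I\otimes P)$
represents the form $\lambda(\rv^*L\rv)$ on $W^e$. Both forms are positive
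definite. The parameter $c$ only adds $cI$ to the complementary diagonal
blocks. By taking Schur complements we can therefore fix $c$ so large that
$B_0\succ0$ and $B\succ0$. For $t>0$ let
$$G_t=B_0+tI,\qquad X_j(t)=G_t^{-1/2}(B_j+tY_j)G_t^{-1/2}.$$
The tuple $X(t)$ is hermitian, and $L(X(t))\succ0$ because this matrix is
congruent to $B+tL(Y)$.

\smallskip\noindent
\emph{Step 3: the curve enters the domain.}
We have $G_t^{-1/2}X_j(t)G_t^{1/2}=Z_j(1/t)$, where
$$Z_j(z)=(I+zB_0)^{-1}(Y_j+zB_j).$$
The tuple $Z(z)$ is rational in the scalar $z$, and $Z(0)=Y\in\dom_n r$. Since
$\dom_n r$ is Zariski open, it contains $Z(z)$ for all but finitely many $z$.
By similarity, $X(t)\in\hdom r$ for all but finitely many $t>0$. Fix such a
$t$, small enough that $\lambda_t=\lambda+t\mu$ satisfies $\lambda_t(\rr)<0$,
and write $X=X(t)$ and $G=G_t$.

\smallskip\noindent
\emph{Step 4: evaluation.}
Define $\pi\colon\cA_r\to\C^n$ by $\pi(\ra)=G^{-1/2}\lambda_t(\ru^*\ra)$. Let
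$\rw=\ru\gamma\in W$, where $P\gamma=0$. By \eqref{e:fit},
\begin{align*}
\pi(\rw)&=G^{-1/2}(G-cP)\gamma=G^{1/2}\gamma,\\
\pi(x_j\rw)&=G^{-1/2}(B_j+tY_j)\gamma=X_j\pi(\rw),\\
\pi(\rw)^*\pi(\rr)&=\gamma^*\lambda_t(\ru^*\rr)=\lambda_t(\rw^*\rr).
\end{align*}
The second line says that $\pi$ is $X$-compatible on $W$, so
$\pi(\rr)=r(X)\pi(1)$. The third line with $\rw=1$ now gives
\[\pi(1)^*r(X)\pi(1)=\lambda_t(\rr)<0.\qedhere\]
\end{proof}

\begin{exa}
The introductory example of \cite{Vol} is
$$r=x_3^2+x_4^2-(x_3x_1+x_4x_2)q,\qquad
q=(x_1^2+x_2^2)^{-1}(x_1x_3+x_2x_4).$$
Here \eqref{e:W} gives $W_r=\spa\{1,x_3,x_4,\qq,x_1\qq,x_2\qq\}$, and indeed
$$\rr=(x_3-x_1\qq)^*(x_3-x_1\qq)+(x_4-x_2\qq)^*(x_4-x_2\qq).$$
\end{exa}

\subsection{Complexity bounds}

The complexity $\tau$ of \cite{KPV,Vol} is given by $\tau(\alpha)=0$ for
$\alpha\in\C$, $\tau(x_j)=1$, and
$$\tau(p+q)=\max\{\tau(p),\tau(q)\},\qquad \tau(pq)=\tau(p)+\tau(q),\qquad
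\tau(q^{-1})=2\tau(q).$$
Given $r\in\rex$, let $V_\ell\subset\cA_r$ be spanned by the products of at
most $\ell$ subexpressions of $r$ or $r^*$, the empty product being $1$. The
case $\ell=2\tau(r)+1$ of the next statement is \cite[Theorem 5.2]{Vol}.

\begin{cor}\label{c:tau}
Let $r\in\rex$ and $\ell\ge\tau(r)$. Then $r\succeq0$ on $\hdom r\cap\cD(L)$
if and only if $\rr\in Q(V_\ell)$.
\end{cor}

\begin{proof}
By Lemma \ref{l:det} and Theorem \ref{t:main} it is enough to check that
$W_r\subseteq V_{\tau(r)}$. A subexpression $q$ of $r$ satisfies
$\qq\in V_1$, and $\qq$ is a scalar if $\tau(q)=0$. Thus $\qq\in V_{\tau(q)}$.
For the same reason $\qq^{-1}\in V_{\tau(q)}$ whenever $q^{-1}$ is a
subexpression of $r$. Since $V_kV_{k'}\subseteq V_{k+k'}$, induction along
\eqref{e:W} gives $W_q\subseteq V_{\tau(q)}$ for all subexpressions $q$.
\end{proof}

\begin{rem}
The tuple $X$ constructed above has the same size as $Y$. This leads to a
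counterpart of the size bound in \cite[Remark 5.3]{Vol}, if one quotes the
following fact, which is not used elsewhere in this paper: an expression in
$\rex$ of length $N$ is defined at some tuple of size $O(N)$. Indeed, its
domain is the invertibility set of an affine pencil of size $O(N)$
\cite{HMS}, and a pencil of size $k$ with an invertible evaluation has one on
$k\times k$ matrices \cite[Theorem 1.8]{DM}.

Now let $r$ have length $N$. By \eqref{e:W}, the space $W_r$ is spanned by at
most $N$ products of at most $N$ subexpressions. So each nonzero element of
$\C+W_r$ has a representative $s$ of length $O(N^3)$. Applying the quoted fact
to $r+s^{-1}$ shows that each of the at most $N+1$ summands in the proof of
Lemma \ref{l:base} can be chosen of size $O(N^3)$. Hence positivity of $r$ on
$\hdom r\cap\cD(L)$ can be tested on matrices of size $O(N^4)$, for every $L$.
\end{rem}

\section{Domains of the certificates}\label{s5}

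With $W=\C+W_r$, the terms supplied by Theorem \ref{t:main} are defined on the
domain of the chosen expression $r$. In this section we arrange that they are
defined on the possibly larger set $\dom\rr$. For hermitian domains this is
done in \cite[Proposition 2.1 and Corollary 5.4]{Vol} through minimal linear
representations. We use instead a block triangular evaluation, the basic
device of the difference-differential calculus \cite{KVV}.

\begin{lem}\label{l:cap}
Let $r_1,r_2$ represent the same function $\rr$, and let $W_i$ determine $r_i$
for $i=1,2$. Then $W_1\cap W_2$ determines the representative
$r=r_1+0\cdot r_2$ of $\rr$.
\end{lem}

\begin{proof}
Note that $\hdom r=\hdom r_1\cap\hdom r_2$ and $\cA_{r_i}\subseteq\cA_r$. Let
$X\in\hdom r$, and let $\pi$ be $X$-compatible on $W_1\cap W_2$. Take $Y,\xi$
as in Lemma \ref{l:base} for $r$ and $W_1+W_2$. There are matrices $K_j$ such
that
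$$K_j\rw(Y)\xi=\begin{cases}
\pi(x_j\rw)-X_j\pi(\rw)&\text{for }\rw\in W_1,\\
0&\text{for }\rw\in W_2,
\end{cases}$$
because the two prescriptions agree on $W_1\cap W_2$ and
$\rw\mapsto\rw(Y)\xi$ is injective on $W_1+W_2$. By (D2), the formulas
$$T_j=\begin{pmatrix}X_j&K_j\\0&Y_j\end{pmatrix},\qquad
\ra(T)\begin{pmatrix}0\\ \xi\end{pmatrix}
=\begin{pmatrix}\sigma(\ra)\\ \ra(Y)\xi\end{pmatrix}$$
define a tuple $T\in\dom r\cap\dom r^*$ and a linear map $\sigma$ on $\cA_r$.
Multiplying by $T_j$ gives $\sigma(x_j\ra)=X_j\sigma(\ra)+K_j\ra(Y)\xi$. Hence
$\sigma$ is $X$-compatible on $W_2$, and $\pi-\sigma$ is $X$-compatible on
$W_1$. Therefore
\[\pi(\rr)=(\pi-\sigma)(\rr)+\sigma(\rr)
=r_1(X)(\pi-\sigma)(1)+r_2(X)\sigma(1)=r(X)\pi(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta}]
Let $\rr\succeq0$ on $\cD(L)\cap\dom\rr$. Among the spaces that contain $1$
and determine some representative of $\rr$, choose $W$ of least dimension.
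Then $\rr\in Q(W)$ by Theorem \ref{t:main}. For every representative $r$ of
$\rr$, Lemmas \ref{l:det} and \ref{l:cap} and minimality give
$W\subseteq\C+W_r$. So the elements of $W$ are defined on all of $\dom\rr$,
and $\dim W\le\nu(r)+1$ for every $r$.

To count the terms, let $\gamma_k$ be the coordinate vector of $\rv_k$ in a
basis of $W^e$. The sum $\sum_k\rv_k^*L\rv_k$ depends only on the positive
semidefinite matrix $\sum_k\gamma_k\gamma_k^*$ of size $e\dim W$. By the
spectral theorem, $e\dim W$ terms suffice. In the same way, $\dim W$ terms
$\rs_i^*\rs_i$ suffice.

Conversely, assume \eqref{e:cert} with arbitrary $\rs_i,\rv_k$, and let
$X\in\hdom r\cap\cD(L)$ for a representative $r$ of $\rr$. After replacing $X$
by a direct sum of its copies, we may assume that $r$ and representatives of
all $\rs_i,\rv_k$ are defined at a common tuple of the same size as $X$. We
have $L(\theta X)\succ0$ for $0<\theta<1$. By (D3), $X$ is then a limit of
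tuples in $\cD(L)$ at which all these expressions are defined. Thus
$r(X)\succeq0$ by continuity.
\end{proof}

The choice $L=1$, for which both kinds of terms in $Q(W)$ are hermitian
squares, solves Hilbert's 17th problem in $\rx$.

\begin{cor}
Let $r\in\rex$ and $m=\nu(r)+1$. Then $\rr\succeq0$ on $\hdom\rr$ if and only
if
$$\rr=\rs_1^*\rs_1+\dots+\rs_m^*\rs_m$$
for some $\rs_i\in\rx$ with $\dom\rs_i\supseteq\dom\rr$.
\end{cor}

\end{document}
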